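\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}
\title{Rigid cusps and knots in integral homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which torus covers of rigid Euclidean $2$--orbifolds occur at the cusp when a hyperbolic knot complement in an integral homology sphere covers an orientable orbifold. In particular the cusp type $S^2(2,4,4)$, which is impossible for knots in $S^3$, does occur.
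\end{abstract}
\maketitle

\section{Introduction}

Given a hyperbolic knot complement $M$, one would like to know which orbifolds it covers. An orientable quotient of $M$ has a single cusp, whose cross-section is a torus, a sphere $S^2(2,2,2,2)$, or one of the \emph{rigid} orbifolds
\[ S^2(3,3,3),\qquad S^2(2,3,6),\qquad S^2(2,4,4). \]
A symmetry of $M$ preserves the longitude up to sign, so a rigid cusp can only come from an irregular cover. For knots in $S^3$, Neumann and Reid \cite{NR} showed that rigid cusps account for all \emph{hidden symmetries}, that is, isometries between finite covers of $M$ which are not lifts of isometries of $M$.

The classical examples are the figure-eight knot and the two dodecahedral knots \cite{AR}. Further ones were found by DeBlois, Gharagozlou and Hoffman \cite{DGH}. Restrictions on the quotients were obtained in \cite{BBCW,Ho14}, and the possible cusp types were determined by Hoffman \cite{Ho22}. He proved that a hyperbolic knot complement in $S^3$ never covers an orbifold with cusp $S^2(2,4,4)$, and that for the cusp $S^2(2,3,6)$ the degree is a multiple of $24$. The proofs use that the knot group is generated by meridians.

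For a knot in an integral homology sphere the meridian only generates the first homology, and the question arises how much of this picture survives. The question also has an arithmetic side. The figure-eight knot is the only arithmetic knot in $S^3$ \cite{Re}, and Baker and Reid \cite{BR} conjecture that its complement is the only arithmetic knot complement in any integral homology sphere. One of the cases their work leaves open is that of covers of the Picard orbifold $\HH^3/\PSL_2(\Z[i])$. This orbifold covers $\HH^3/\PGL_2(\Z[i])$, whose cusp is $S^2(2,4,4)$. An extension of Hoffman's theorem to homology spheres would therefore have disposed of that case.

\smallskip
We show that there is no such extension, and we find all restrictions that remain. Let $P$ be one of the Euclidean triangle groups $(3,3,3)$, $(2,3,6)$, $(2,4,4)$ of orientation preserving isometries of $\R^2$, and let $\Lambda<P$ be a lattice of translations. We say that $(P,\Lambda)$ is \emph{realised} by a hyperbolic knot if the knot complement covers an orientable hyperbolic orbifold in such a way that the induced cover of cusp cross-sections is $\R^2/\Lambda\to\R^2/P$. The degree of the cover is then $[P:\Lambda]$.

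\begin{thm}\label{thm:main}
The pair $(P,\Lambda)$ is realised by a hyperbolic knot in an integral homology $3$--sphere if and only if $[P:\Lambda]$ is divisible by
\[
\begin{cases}
12 & \text{for } P=(3,3,3) \text{ and } P=(2,3,6),\\
24 & \text{for } P=(2,4,4).
\end{cases}
\]
If this condition holds, then for every primitive $\alpha\in\Lambda$ the pair is realised by knots with meridian $\alpha$ whose complements lie in infinitely many commensurability classes.
\end{thm}

Thus both of Hoffman's restrictions fail in homology spheres: there are covers of degree $24$ with cusp $S^2(2,4,4)$, and covers of degree $12$ with cusp $S^2(2,3,6)$. Since $6\Lambda$ always satisfies the condition, we also see that every Euclidean torus with modulus in $\Q(i)$ or $\Q(\sqrt{-3})$ is, up to similarity, the cusp of a knot with hidden symmetries in a homology sphere.

Theorem~\ref{thm:main} does not decide the conjecture of Baker and Reid, since in each of our families all but finitely many members are non-arithmetic. It shows that the Picard case cannot be excluded on the basis of the cusp type alone.

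The construction applies to closed manifolds as well. For regular covers by a homology sphere, Smith theory severely restricts the singular set of the quotient. For irregular covers any collection of vertices is possible.

\begin{thm}\label{thm:closed}
Let $G_1,\dots,G_m$ be non-cyclic finite subgroups of $\SO(3)$, repetitions allowed. There are closed hyperbolic integral homology spheres, in infinitely many commensurability classes, each of which covers an orbifold having $m$ distinct vertices with local groups $G_1,\dots,G_m$.
\end{thm}

\smallskip
The necessity of the condition in Theorem~\ref{thm:main} is proved in Section~\ref{sec:setup} by a study of the singular graph, in the spirit of \cite{Ho14,Ho22}. For the converse we first ignore geometry. In Section~\ref{sec:model} we extend the given cover of the cusp to a manifold cover, with alternating monodromy group, of an orbifold with perfect fundamental group.

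The main step is Proposition~\ref{prop:surgery}, which removes all superfluous homology of such a cover by surgery on the base. Surgery downstairs has been used to control homology upstairs by Levine \cite{Le}, Cooper and Long \cite{CL}, and Sawin and Wood \cite{SW}, among others. Here we need a linking matrix of determinant exactly $\pm1$. We obtain it by showing that, as far as homology is concerned, surgery on the base can imitate a surgery on the cover which has no symmetry at all. Working in the frame bundle takes care of the parity of the framings.

In Section~\ref{sec:hyp} we make the examples hyperbolic by means of the tangles of Myers \cite{My}, following the idea of the equivariant hyperbolisation in \cite{AKMR} (compare also \cite{Kaw}). The two theorems are deduced in Section~\ref{sec:finish}.

\section{Covers of orbifolds and their degrees}\label{sec:setup}

In this section we fix terminology and prove the divisibility statement in Theorem~\ref{thm:main}.

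All $3$--manifolds and $3$--orbifolds are compact, connected and oriented unless we say otherwise. They are called hyperbolic if the interior has a complete hyperbolic metric of finite volume. Homology has integer coefficients by default. For an orbifold $\cO$ we write $\pi_1(\cO)$ for the orbifold fundamental group, $|\cO|$ for the underlying manifold, and $\cO^{\rm reg}$ for the complement of the singular set. The singular set is a graph, possibly with circle components, whose edges are labelled by the orders of their local groups. Its interior vertices have type $(2,2,k)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, with local groups of order $2k$, $12$, $24$ and $60$.

A cover $M\to\cO$ of degree $N$ corresponds to a transitive right action of $\pi_1(\cO)$ on $\{1,\dots,N\}$. The image in the symmetric group is the \emph{monodromy group}. The cover is a manifold exactly if all local groups act freely, and in that case their orders divide $N$.

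For the rest of this section let $M$ be a hyperbolic knot exterior in a homology sphere and let $M\to\cO$ be a cover of degree $N$ of a hyperbolic orbifold. Put $\Gamma=\pi_1(\cO)$, and let $\Lambda<P$ be the peripheral subgroups of $\pi_1(M)<\Gamma$. As $\partial M$ is connected, we have $\Gamma=\pi_1(M)P$ and $N=[P:\Lambda]$. Let $\Sigma_{\rm ev}\subset|\cO|$ be the union of the singular edges with even label.

\begin{lemma}\label{lem:forest}
Suppose that $\partial\cO$ is not a torus.
\begin{enumerate}[i)]
\item If a homomorphism $\phi$ from $\Gamma$ to an abelian group vanishes on $\Lambda$, then it vanishes on $\pi_1(M)$ and $\phi(\Gamma)=\phi(P)$.
\item Every mod $2$ cycle in $\Sigma_{\rm ev}$ relative to $\partial\cO$ defines a homomorphism $\Gamma\to\Z/2$ which is non-zero on the meridian of an edge exactly if the edge belongs to the cycle.
\item The graph $\Sigma_{\rm ev}$ is a forest. Its leaves lie on $\partial\cO$ or are vertices of type $(2,3,3)$ or $(2,3,5)$.
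\end{enumerate}
\end{lemma}

\begin{proof}
Part i) holds because the meridian of the knot generates $H_1(M)$. The group $P$ is generated by torsion elements, so it dies under the surjection $\Gamma\to H_1(|\cO|)$. By i), $|\cO|$ is a homology ball. Linking number mod $2$ with a relative cycle is therefore a homomorphism on $\pi_1(\cO^{\rm reg})$. It descends to $\Gamma$ if all labels in the cycle are even, which gives ii). A closed circuit in $\Sigma_{\rm ev}$ would give a non-zero homomorphism vanishing on $P$, contradicting i). The description of the leaves follows from the list of vertex types.
\end{proof}

\begin{proposition}\label{prop:necessary}
If $\partial\cO$ is rigid, then $12$ divides $N$. If $\partial\cO=S^2(2,4,4)$, then $24$ divides $N$.
\end{proposition}

\begin{proof}
If $\Sigma_{\rm ev}$ has an interior leaf, then some local group contains $A_4$, and $12$ divides $N$.

Let $\partial\cO=S^2(3,3,3)$. The singular set has an odd number of ends, so it has an interior vertex. Hence $\Sigma_{\rm ev}$ is a non-empty forest. It misses the boundary and so has an interior leaf.

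Let $\partial\cO=S^2(2,3,6)$. If there is no interior leaf, then $\Sigma_{\rm ev}$ is an arc between the cone points of order $2$ and $6$. The corresponding homomorphism to $\Z/2$ vanishes on all translations in $P$. By Lemma~\ref{lem:forest}, $M$ covers a double cover of $\cO$ with boundary $S^2(3,3,3)$, and the first case applies.

Let $\partial\cO=S^2(2,4,4)$. We begin with an observation. If the two cone points of order $4$ are joined by a path in $\Sigma_{\rm ev}$, then the homomorphism defined by this path vanishes on all translations in $P$. Its kernel $\Gamma'$ thus contains $\pi_1(M)$, and $M$ covers with degree $N/2$ an orbifold $\cO'$ with boundary $S^2(2,2,2,2)$.

Assume that no local group of $\cO$ contains $A_4$. Then the forest $\Sigma_{\rm ev}$ has exactly three leaves and is connected, so $\cO'$ is defined. The even forest of $\cO'$ has no interior leaves either. Its four boundary leaves can therefore be joined in pairs by paths. We obtain a homomorphism $\psi\colon\Gamma'\to\Z/2$ which is non-zero on the half-turns in $P$ and zero on the translations. By Lemma~\ref{lem:forest}~i), $\psi$ is determined by these properties, so $\Gamma''=\ker\psi$ is normalised by $P$. Moreover $\Gamma''$ contains $\pi_1(M)$, so it belongs to an orbifold whose boundary is a single torus. The kernel of the map from the rational homology of this torus to $H_1(\Gamma'';\Q)$ is a line. This line is invariant under a rotation of order four, which is absurd.

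Hence some local group contains $A_4$, and $12$ divides $N$. If an edge labelled $4$ ends in an interior vertex, then $8$ divides $N$ as well. Otherwise the two cone points of order $4$ are joined by a single edge, and $\cO'$ is defined. Since $A_4$ has no subgroup of index two, it is contained in a local group of $\cO'$. Thus $12$ divides $N/2$.
\end{proof}

\section{Alternating covers}\label{sec:model}

The purpose of this section is to construct the covers on which we will later perform surgery. The orbifolds which appear here need not be irreducible.

\begin{definition}
A cover $M\to\cO$ of degree $N\geq12$ is \emph{admissible} if $M$ is a manifold, the monodromy group is $A_N$, the group $\pi_1(\cO)$ is perfect, and $\cO$ has a singular edge labelled $2$.
\end{definition}

Recall that for $N\geq8$ we have $H_2(A_N)=\Z/2$. We denote the universal central extension by $\widetilde A_N$. In this group the lifts of $(12)(34)$ and $(13)(24)$ generate a quaternion group of order $8$, while lifts of even permutations with disjoint supports commute. In particular the preimage of $A_{N-1}$ in $\widetilde A_N$ is a non-split extension, and hence perfect.

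A framed link $L$ in the interior of $\cO^{\rm reg}$ is called \emph{liftable} if all its components have trivial monodromy. The cover is then trivial over a tubular neighbourhood of $L$. Consequently, surgery on $L$ and on its preimage produces a new cover $M'\to\cO'$. Its degree, its monodromy group, and its restriction to a neighbourhood of the boundary and the singular set are the same as before.

\begin{proposition}\label{prop:model}
\begin{enumerate}[a)]
\item If $(P,\Lambda)$ satisfies the divisibility condition of Theorem~\ref{thm:main}, there is an admissible cover whose restriction to the boundary is $\R^2/\Lambda\to\R^2/P$.
\item If $G_1,\dots,G_m$ are as in Theorem~\ref{thm:closed}, there is an admissible cover of a closed orbifold having distinct vertices with these local groups.
\end{enumerate}
\end{proposition}

The proof occupies the next three subsections.

\subsection{The singular set}
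For $k\geq2$ we define a labelled graph with one free end, of label $k$, which we call a \emph{$k$--plug}.
\begin{itemize}
\item The $3$--plug consists of a path of three edges labelled $3$, leading from the free end through vertices $p_1,p_2,p_3$, together with two edges labelled $2$ which join $p_3$ to $p_1$ and to $p_2$.
\item The $2$--plug is a vertex of type $(2,3,3)$ with two $3$--plugs attached.
\item For $k\geq4$, the $k$--plug is a vertex of type $(2,2,k)$ with two $2$--plugs attached.
\end{itemize}
If the singular set of an orbifold contains a plug, then all meridians of the plug die in the abelianised fundamental group. Indeed, in a $3$--plug the meridians of order two die in the groups $A_4$ at $p_1,p_2$, and the last meridian of order three dies in the dihedral group at $p_3$. All other meridians are then killed by the relations at the vertices.

In case a) let $W_0=(\R^2/P)\times[0,1]$ and $N=[P:\Lambda]$, and call $(\R^2/P)\times\{1\}$ the inner boundary. In case b) let $W_0$ be a boundary connected sum of the orbifold balls $B^3/G_i$, and call all of its boundary inner. We attach a $k$--plug at each cone point of order $k$ on the inner boundary. This means that we add an orbifold ball for each vertex of the plug and a handle $(D^2/\Z_k)\times[0,1]$ for each edge. The result is an orbifold $W$ whose inner boundary $F$ is a closed connected surface without cone points.

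In case a) the divisibility condition implies the following.
\begin{equation}\label{eq:div}
\text{$N$ is divisible by the order of each local group and by twice each label.}
\end{equation}
In case b) we choose $N$ so that \eqref{eq:div} holds.

\subsection{The monodromy}
Cover each ball $B^3/G$ in $W$ by $N/|G|$ copies of $B^3$, and in case a) cover $W_0$ by $(\R^2/\Lambda)\times[0,1]$. Over each end of a handle with label $k$ we see $N/k$ discs, so these covers can be glued to a possibly disconnected manifold cover of $W$.

A non-trivial element of a local group, of order $k$, acts with $N/k$ cycles of length $k$. By \eqref{eq:div} this permutation is even. The group $\pi_1(W)$ is generated by local groups and by one further loop for each edge labelled $2$ in a $3$--plug. Over the handle of such an edge we may change the gluing by any permutation commuting with the monodromy $z$ of its meridian. Using one of the transpositions of $z$ where necessary, we arrange that all of $\pi_1(W)$ maps to $A_N$.

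The restriction of the monodromy to $F$ defines a class in $H_2(A_N)$ (see \cite{DT} for this invariant). If $x_1,y_1,\dots,x_g,y_g$ are the images of standard generators of $\pi_1(F)$, then the class vanishes exactly if
\begin{equation}\label{eq:schur}
[\tilde x_1,\tilde y_1]\cdots[\tilde x_g,\tilde y_g]=1\quad\text{in }\widetilde A_N .
\end{equation}
We claim that this can be achieved. Take an edge labelled $2$ in a $3$--plug. Its meridian is non-separating on $F$, so we may use it as the first standard generator. Number the sheets so that
\[ x_1=z=(12)(34)(56)\cdots(N-1\ N). \]
Change the gluing over the handle by the even permutation $h=(13)(24)$, which commutes with $z$. For a suitable choice of generators this replaces $y_1$ by $y_1h$ and leaves the other images alone. The permutation $(56)\cdots(N-1\ N)$ is even and its support is disjoint from that of $h$. Hence $[\tilde z,\tilde h]$ is the non-trivial central element, and the left hand side of \eqref{eq:schur} is multiplied by this element. This proves the claim.

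\subsection{Closing up}
Oriented bordism agrees with homology in degree two. So $F$ bounds a $3$--manifold $Z$ over which the homomorphism to $A_N$ extends. After adding summands $S^1\times S^2$ to $Z$ the extension can be chosen surjective. Put $\cO=W\cup_FZ$.

It remains to kill $H_1(|\cO|)$. In case a), cap off the boundary sphere of $|\cO|$ by a ball. Present the resulting closed manifold by surgery on a link in $S^3$ with linking matrix $Q$. We may assume that the dual link $L^*$ lies in $\cO^{\rm reg}$. As $A_N$ is perfect, the kernel of $\pi_1(\cO^{\rm reg}-L^*)\to A_N$ surjects onto $H_1(\cO^{\rm reg}-L^*)$. Thus there is a liftable link whose components represent the homology classes of the meridians of the surgery link. By changing crossings and choosing framings we make its own linking matrix in $S^3$ zero. Surgery on it gives a manifold with the unimodular presentation matrix
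\[ \begin{pmatrix} Q&I\\ I&0\end{pmatrix}. \]
After this surgery $H_1(|\cO|)=0$. The abelianisation of $\pi_1(\cO)$ is then generated by meridians of singular edges. All of them belong to plugs, so $\pi_1(\cO)$ is perfect. This proves Proposition~\ref{prop:model}.\qed

\section{Surgery}\label{sec:surgery}

Throughout this section $M\to\cO$ is an admissible cover of degree $N$ such that $\partial M$ is empty or a torus. In the first case put $Y=M$. In the second case fix a slope $\alpha$ and let $Y=M(\alpha)$ be the Dehn filling. Our goal is the following.

\begin{proposition}\label{prop:surgery}
There is a liftable framed link in $\cO$ such that surgery on its preimage turns $Y$ into an integral homology sphere.
\end{proposition}

\subsection{Differences of lifts}
Let $\Fr(\cO)$ be the bundle of oriented orthonormal frames. It is a manifold, and $\Fr(M)\to\Fr(\cO)$ is an ordinary cover with monodromy group $A_N$. An oriented framed knot $a$, together with its tangent vector, defines a loop in the frame bundle. If $a\subset\cO^{\rm reg}$ is liftable, then a path to the base point numbers its lifts $a_1,\dots,a_N$. We write $[a_\omega]\in H_1(\Fr(M))$ for their classes.

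\begin{lemma}\label{lem:difference}
For each $\xi\in H_1(\Fr(M))$ there is a liftable framed knot $a$ with $[a_1]-[a_2]=\xi$.
\end{lemma}

\begin{proof}
The group $\Pi=\pi_1(\Fr(\cO))$ surjects onto $\pi_1(\cO)$, and the kernel is generated by the class $f$ of the non-trivial loop in a fibre $\SO(3)$. So the abelianisation of $\Pi$ is generated by $f$ and has order at most two. On the other hand $f$ is a square, because the fibre over an edge labelled $2$ is $\SO(3)/\Z_2$, with fundamental group $\Z/4$. Hence $\Pi$ is perfect.

Let $K$ be the kernel of $\Pi\to A_N$ and let $\Pi_1=\pi_1(\Fr(M))$ be the stabiliser of the first sheet. Every element of $K$ is represented by a liftable framed knot, since changing a framing by one multiplies the class by $f$. We therefore have to show that the homomorphism
\[ d\colon K\to H_1(\Fr(M)),\qquad d(\gamma)=[\gamma_1]-[\gamma_2], \]
is onto. For $g\in\Pi$ we have $[(g\gamma g^{-1})_\omega]=[\gamma_{\omega g}]$. As $A_N$ is $2$--transitive, the image of $d$ contains $[\gamma_\omega]-[\gamma_{\omega'}]$ for all $\gamma,\omega,\omega'$.

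Suppose that $d$ is not onto. Then there are a prime $p$ and a non-zero homomorphism $\phi\colon\Pi_1\to\Z/p$ which vanishes on all these differences. This says that $\phi|_K$ is invariant under conjugation by $\Pi$. So $K_0=\ker(\phi|_K)$ is normal in $\Pi$, and $\Pi/K_0$ is a perfect central extension of $A_N$. It is therefore $A_N$ or $\widetilde A_N$. In both cases the subgroup $\Pi_1/K_0$ is perfect. But $\phi$ factors through this subgroup, a contradiction.
\end{proof}

\subsection{Linking matrices}
By \cite{Kap}, $Y$ is obtained by surgery on a link $L_0=\ell_1\cup\dots\cup\ell_n\subset S^3$ with even framings. Let $Q$ be its linking matrix. We identify $S^3-L_0$ with the complement in $Y$ of the dual link $L_0^*$, which we place in $M$. All links and arcs in $\cO$ will be chosen disjoint from the image of $L_0^*$.

If $L$ is a liftable framed link with preimage $\widetilde L$, then the result of surgery on $\widetilde L\subset Y$ is described by the framed link $L_0\cup\widetilde L\subset S^3$. Each ordered pair $(a,b)$ of components of $L$ contributes an $N\times N$ block to the linking matrix. The next lemma is a version of the finger move construction of \cite{Le}.

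\begin{lemma}\label{lem:finger}
Let $X=(e_i-e_j)(e_k-e_l)^T$ with $i\neq j$ and $k\neq l$, and let $t\in\Z$. By a homotopy of $L$ one can add $tX$ to the block of a pair $(a,b)$ with $a\neq b$, and its transpose to the block of $(b,a)$. One can also add $t(X+X^T)$ to the block of $(a,a)$. In both cases all other entries of the linking matrix stay the same.
\end{lemma}

\begin{proof}
Push a thin finger of $a$ along an arc in $\cO^{\rm reg}$ and through $b$, carrying the framing along. Upstairs, $a_\omega$ crosses $b_{\omega g}$ once for every $\omega$, where $g\in A_N$ is determined by the arc. All these crossings have the same sign. Both $g$ and the sign can be prescribed. So the block changes by plus or minus the permutation matrix $P_g$, or by $\pm(P_g+P_g^T)$ if $a=b$.

It remains to see that $X$ lies in the ring $R$ spanned over $\Z$ by the $P_g$ with $g\in A_N$. Put $X_{ij}=(e_i-e_j)(e_i-e_j)^T$. For disjoint pairs we have
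\[ X_{ij}+X_{kl}=I-P_{(ij)(kl)}\in R. \]
Three disjoint pairs give $2X_{12}\in R$, and comparison with $X_{45}$ gives $X_{12}\equiv X_{13}\equiv X_{23}$ modulo $R$. Moreover
\[ X_{12}+X_{13}+X_{23}=2I-P_{(123)}-P_{(132)}\in R. \]
Hence $X_{12}\in R$. By $2$--transitivity, $X=P_gX_{12}P_h$ for some $g,h\in A_N$.
\end{proof}

\subsection{A unimodular matrix}
Surgery on the $0$--framed meridians of $L_0$ turns $Y$ into $S^3$. We imitate each of these meridians by a difference of two lifts, and we use auxiliary components to cancel everything else.

\begin{proof}[Proof of Proposition~\ref{prop:surgery}]
As the framings of $L_0$ are even, the spin structure of $S^3$ extends from $S^3-L_0$ to $Y$. It defines a homomorphism $s\colon H_1(\Fr(Y))\to\Z/2$, which together with the projection gives an isomorphism
\[ H_1(\Fr(Y))\cong H_1(Y)\oplus\Z/2=(\Z^n/Q\Z^n)\oplus\Z/2. \]
On the difference of two framed knots in $S^3-L_0$, the value of $s$ is the difference of their framing numbers mod $2$. Note that $H_1(\Fr(M))$ surjects onto $H_1(\Fr(Y))$.

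Let $r$ be the even number in $\{n,n+1\}$. By Lemma~\ref{lem:difference} there are disjoint liftable framed knots $a^1,\dots,a^r$ such that, in $H_1(\Fr(Y))$,
\begin{equation}\label{eq:classes}
[a^i_1]-[a^i_2]=
\begin{cases}
(e_i,0)&\text{if } i\leq n,\\
(0,1)&\text{if } i=n+1.
\end{cases}
\end{equation}
Let $b^i$ be a small $0$--framed meridian of $a^i$. We orient and number its lifts so that $b^i_\omega$ has linking number $1$ with $a^i_\omega$. All its other linking numbers vanish.

Regard the linking matrix as a symmetric bilinear form $\langle\cdot,\cdot\rangle$ on the free abelian group with basis $\ell_j$, $a^i_\omega$, $b^i_\omega$. For $x\in\Z^N$ write $a^i(x)=\sum_\omega x_\omega a^i_\omega$, and define $b^i(x)$ in the same way. Put
\[ u=e_1-e_2,\qquad v=e_1-e_3\qquad\text{in }\Z^N. \]
Then $u\cdot v=1$, so
\[ \Z^N=\Z u\oplus v^\perp=\Z v\oplus u^\perp, \]
and the dot product is a perfect pairing between $v^\perp$ and $u^\perp$.

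By the first coordinate in \eqref{eq:classes}, we can add a combination of the $\ell_j$ to $a^i(u)$ to obtain a vector $\mathsf A_i$ with
\[ \langle \mathsf A_i,\ell_j\rangle=\delta_{ij}\qquad(1\leq i\leq r,\ 1\leq j\leq n). \]
Since $Q$ is even, $\langle \mathsf A_i,\mathsf A_i\rangle$ is congruent mod $2$ to the sum of the framing numbers of $a^i_1$ and $a^i_2$. By the second coordinate in \eqref{eq:classes}, it is even for $i\leq n$ and odd for $i=n+1$.

We now apply Lemma~\ref{lem:finger} in three ways.
\begin{enumerate}[(1)]
\item Add $t_{ij}vv^T$ to the block of $(a^i,a^j)$, where $(t_{ij})$ is a symmetric integer matrix with even diagonal. This adds $t_{ij}$ to $\langle \mathsf A_i,\mathsf A_j\rangle$. Choose the $t_{ij}$ so that all these numbers become zero, except that $\langle \mathsf A_{n+1},\mathsf A_{n+1}\rangle=1$ if $r=n+1$.
\item Add $-vu^T$ to the block of $(a^i,b^i)$. Afterwards
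\[ \langle a^i(x),b^i(y)\rangle=x\cdot y-(x\cdot v)(u\cdot y). \]
This vanishes if $x=u$ or $y=v$, and it equals $x\cdot y$ if $y\in u^\perp$.
\item For $1\leq j\leq r/2$, add $uu^T$ to the block of $(b^{2j-1},b^{2j})$.
\end{enumerate}

Put $\mathsf B_i=b^i(v)$ and split the group as $V_0\oplus V_1\oplus V_2$, where $V_0$ is spanned by the $\ell_j$, $\mathsf A_i$, $\mathsf B_i$, and
\[ V_1=\bigoplus_i a^i(v^\perp),\qquad V_2=\bigoplus_i b^i(u^\perp). \]
By (2) and (3), $V_2$ is orthogonal to $V_0\oplus V_2$ and pairs perfectly with $V_1$. So the form has the block shape
\[ \begin{pmatrix} C&*&0\\ *&*&U\\ 0&U^T&0\end{pmatrix},\qquad \det U=\pm1, \]
and its determinant is $\pm\det C$. The $\mathsf B_i$ are orthogonal to the $\ell_j$ and $\mathsf A_j$. Hence
\[ C=\begin{pmatrix}Q&I\\ I&0\end{pmatrix}\oplus(1)^{\oplus(r-n)}\oplus\begin{pmatrix}0&1\\1&0\end{pmatrix}^{\oplus r/2}. \]
This matrix is unimodular, so the surgered manifold is a homology sphere.
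\end{proof}

\section{Hyperbolisation}\label{sec:hyp}

In this section $M\to\cO$ is a finite cover by a manifold whose boundary is empty or a torus. We define $Y$ as in Section~\ref{sec:surgery} and assume that it is a homology sphere. The results of \cite{AKMR} concern closed manifolds, while we have to preserve a boundary torus. We therefore give the argument in full.

\begin{proposition}\label{prop:hyp}
There is a liftable framed link $J$ in $\cO$ whose preimage $\widetilde J$ has hyperbolic exterior in $M$ and has zero linking matrix in $Y$.
\end{proposition}

\subsection{Excellent manifolds}
Following Myers, a $3$--manifold is \emph{excellent} if it is irreducible and boundary-irreducible, is not a ball, contains a two-sided proper incompressible surface, and if every proper incompressible surface of Euler characteristic zero in it is boundary parallel. By Thurston's hyperbolisation theorem \cite{Th}, an excellent manifold with non-empty toral boundary is hyperbolic. We need two results of Myers.

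\begin{theorem}[{\cite[Theorem 1.1]{My}}]\label{thm:myers}
Every non-empty finite system of disjoint proper arcs in a $3$--ball is homotopic relative to its endpoints to a system with excellent exterior.
\end{theorem}

\begin{lemma}[{\cite[Lemma 2.1]{My}}]\label{lem:myers}
Let $X'$ be obtained from a $3$--manifold $X$ by splitting along a proper two-sided surface $F$, not necessarily connected, and let $F'\subset\partial X'$ be the union of the two copies of $F$. Suppose that all components of $X'$ are excellent, that $F'$ and the closure of $\partial X'-F'$ are incompressible in $X'$, and that all components of $F$ have negative Euler characteristic. Then $X$ is excellent.
\end{lemma}

\subsection{The link}
Choose a triangulation of $|\cO|$ which contains the singular set in its $1$--skeleton and which is fine enough to lift to a simplicial triangulation $\mathcal T$ of $M$. From now on, \emph{triangles} and \emph{tetrahedra} are those of the barycentric subdivisions. A triangle is \emph{interior} if it is not contained in the boundary. Each tetrahedron of $M$ maps homeomorphically to a tetrahedron of $|\cO|$.

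For every interior triangle of $|\cO|$ take a small unknotted circle which meets it in two points. These circles form a liftable link $J_0$ whose preimage is an unlink. In each tetrahedron, apply Theorem~\ref{thm:myers} to the arcs of $J_0$. We may assume that the homotopy consists of isotopies and finitely many crossing changes.

For each pair of distinct arcs in a tetrahedron, count the crossing changes between them with signs. We cancel this count by winding an end of one arc around an end of the other in a collar of the boundary of the tetrahedron. This inserts a pure braid, so it does not change the homeomorphism type of the exterior. Let $J$ be the resulting link. It is homotopic to $J_0$ in $\cO^{\rm reg}$ and hence liftable.

The crossing changes between any two distinct arcs in a tetrahedron of $M$ cancel. Therefore distinct components of $\widetilde J$ have linking number zero. The crossings of an arc with itself change the self-linking numbers of all lifts of a framed component by the same amount. So $J$ has a framing which lifts to the zero framing of $\widetilde J$.

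\subsection{Assembling the exterior}
To finish the proof of Proposition~\ref{prop:hyp}, we show that the exterior of $\widetilde J$ in $M$ is excellent. Call a possibly disconnected $3$--dimensional submanifold $X\subset M$ \emph{good} if it is a union of tetrahedra and the exterior of $\widetilde J$ in each of its components is excellent. Single tetrahedra are good.

\begin{lemma}\label{lem:good}
Let $X_1,X_2$ be good, and suppose that $X_1\cap X_2$ is a surface $F$ contained in both boundaries and made of interior triangles. Suppose that no component of the closure of $\partial X_i-F$, $i=1,2$, is a disc contained in $\partial M$. Then $X_1\cup X_2$ is good.
\end{lemma}

\begin{proof}
Every interior triangle meets $\widetilde J$ twice. So after removing a neighbourhood of $\widetilde J$, all components of $F$ have negative Euler characteristic. For the same reason, and by the hypothesis, the components of the closure of $\partial X_i-F$ have non-positive Euler characteristic after this removal. This remains true when we attach to them the annuli running along $\widetilde J$.

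Thus the boundary of the exterior of $\widetilde J$ in $X_i$ is divided into two subsurfaces, neither of which has a disc component. The dividing curves are then essential. Since the boundary is incompressible, so are the two subsurfaces. Now apply Lemma~\ref{lem:myers} to each component of the union.
\end{proof}

For a vertex $w$ of $\mathcal T$ let $B_w$ be its star in the barycentric subdivision. It is a cone over a triangulated disc or sphere. We assemble it from its tetrahedra in the order given by a shelling of this disc or sphere. At each step two balls are glued along a disc. On both sides the complementary disc contains a triangle opposite to $w$, and such a triangle is interior. By Lemma~\ref{lem:good}, $B_w$ is good.

The balls $B_w$ are the $3$--cells dual to $\mathcal T$. Any union of them is a submanifold, and two unions without a common ball meet in a surface made of interior triangles, if they meet at all. If $\partial M$ is empty, we add the balls one at a time and conclude that $M$ is good.

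Let $\partial M$ be a torus. Suppose that $X$ is a good union of such balls, not including $B_w$. If $w$ is an interior vertex, then $B_w$ misses $\partial M$, and Lemma~\ref{lem:good} applies to $X$ and $B_w$. The lemma also applies if $w\in\partial M$ and $w$ has a neighbour in the $1$--skeleton of $\partial M$ whose ball is not in $X$. Indeed, the disc $B_w\cap\partial M$ is then not surrounded by $X$. Nor can it surround a disc of $X\cap\partial M$, because $\partial M$ is not a sphere.

Choose a shortest essential edge cycle of $\mathcal T$ in $\partial M$. It is embedded and is a full subcomplex. Let $S_1$ be its set of vertices and let $S_2$ be the set of the other vertices in $\partial M$. For $i=1,2$ the union of the balls $B_w$ with $w\in S_i$ meets $\partial M$ in an annulus. Add these balls in order of decreasing distance from $S_{3-i}$, measured in the $1$--skeleton of $\partial M$. Each vertex has a neighbour which is closer to $S_{3-i}$, so by the previous paragraph both unions are good. Add the balls of all interior vertices to the first union. We are left with two good submanifolds, each meeting $\partial M$ in an annulus, whose union is $M$. One more application of Lemma~\ref{lem:good} shows that $M$ is good. This proves Proposition~\ref{prop:hyp}.\qed

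\section{Finishing the proofs}\label{sec:finish}

We can now put the three constructions together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The divisibility condition is necessary by Proposition~\ref{prop:necessary}. Suppose that it holds, and let $\alpha\in\Lambda$ be primitive. Propositions~\ref{prop:model} and~\ref{prop:surgery} give a manifold cover $M\to\cO$ which restricts to $\R^2/\Lambda\to\R^2/P$ on the boundary and for which $M(\alpha)$ is a homology sphere.

Let $J$ be the link from Proposition~\ref{prop:hyp}. Performing $1/k$ surgery on all components of $J$ and of $\widetilde J$ gives a cover $M_k\to\cO_k$ with the same restriction to the boundary. Since $\widetilde J$ has zero linking matrix, $M_k(\alpha)$ is again a homology sphere. So $M_k$ is the exterior of a knot with meridian $\alpha$ in a homology sphere.

By the hyperbolic Dehn surgery theorem \cite{Th}, $M_k$ is hyperbolic for large $k$. The orbifold $\cO_k$ is then the quotient of a hyperbolic manifold, namely the Galois closure of $M_k\to\cO_k$, by a finite group which preserves orientation and does not act freely. By the orbifold theorem \cite{BLP}, $\cO_k$ is hyperbolic. Thus $M_k$ realises $(P,\Lambda)$.

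The volumes of the $M_k$ converge to the volume of the exterior of $\widetilde J$ and are strictly smaller than it. Hence the $M_k$ form an infinite family of bounded volume, in which each manifold appears only finitely often. Only finitely many arithmetic hyperbolic $3$--manifolds have volume below a given bound \cite{Bo}. By Margulis' theorem, all members of a non-arithmetic commensurability class cover a common orbifold (see \cite{MR}), so such a class also contains only finitely many manifolds below a given volume. Therefore the $M_k$ lie in infinitely many commensurability classes, and all but finitely many of them are non-arithmetic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Start with the cover from Proposition~\ref{prop:model}~b) and repeat the argument with $Y=M$. All surgeries take place away from the singular set, so the vertices with local groups $G_1,\dots,G_m$ are present in every $\cO_k$.
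\end{proof}

\end{document}
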